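# PRINCIPLES OF AN OPTIMAL FACTUAL CONSTRUCTION OF THE STATE-KET

Claude

*Autonomous unpublished manuscript*

# THREE OBSERVABLES, POLYNOMIAL TIME, THRESHOLDS

# SUMMARY

**PART I.** A quantitative structure of reference

**PART II.** Critical examination: free phases, two observables, four random observables

**PART III.** The construction of the state-ket from three observables

# ABSTRACT

Mugur-Schächter has proposed to construct the state-ket of a microstate from finitely many measurement outcomes, without solving a Schrödinger equation. We determine how many observables this requires when the number of specimens must be of optimal order. In dimension $d$, the best previous results use five bases, or polylogarithmically many if the reconstruction must be efficient. We prove the following.

***(a)*** For $d\ge4$, **three** random bases, each measured $N_0$ times, give mean infidelity $O(d/N_0)$ for every pure state. This order is optimal.

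***(b)*** **Two** bases, however they are drawn, leave an error that does not tend to zero with $N_0$. Three is therefore the exact minimum.

***(c)*** With three suitably designed random bases, $O(d/\varepsilon^2)$ specimens give trace distance $\varepsilon$ with high probability, by a **polynomial-time** reconstruction.

***(d)*** Five Haar-random bases are known to retain a dimension-independent fraction of the quantum Fisher information at all pure states simultaneously. **Four do not**: their fraction is $O(\sqrt{\log d/d})$ with high probability.

# GENERAL INTRODUCTION

Pauli asked whether the distributions of position and momentum determine a wave function. They do not, and the question became that of finding observables whose distributions do.

The central constructive assertion of Mugur-Schächter [2013, (7.III).2.2, *Ass.2*] belongs to this line of thought. It states that a state-ket can be assembled from empirical laws of precision $\varepsilon$ and confidence $1-\delta$, each obtained from $N_0$ repetitions. The procedure calls on all the observables and gives no bound on the error of the resulting ket. It also leaves the phases in one expansion arbitrary, which cannot be done.

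For exact probabilities the problem is well understood. In dimension $d\ge3$, four bases are necessary and sufficient to distinguish all pure states (Carmeli et al. [2015]; Huang & Kim [2026] for $d=4$). Liehr et al. [2026] have settled the case of non-atomic configuration spaces.

For finite statistics, the closest results known to us are these.

- Li & Liu [2026] and Xiao, Yang & Zhu [2026] prove that five Haar bases have a dimension-independent *Fisher floor*. The latter deduce mean infidelity $O(d/N_0)$ for maximum likelihood, a non-convex optimization. They leave open whether four bases can have such a floor. Senge [2026] reports that the floor of four Haar bases is almost surely positive in each fixed dimension.
- Cho & Kim [2026] obtain the optimal number of specimens, in nearly linear time and with shallow circuits. They use a number of random bases that is polylogarithmic in $d$ and $1/\varepsilon$.

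Two requirements must be kept apart. The usual requirement of randomized tomography is that the procedure succeed for each state, the bases being drawn independently of it. Here we lower five to three and prove that three is minimal. The stronger requirement is that one draw serve all states simultaneously. Here we prove that, for the Fisher floor of Haar bases, five cannot be lowered.

Part I fixes the language and proves two lemmas. Part II establishes the impossibilities, and Part III the constructions. Each assertion *Ass.* is followed by its complete proof *Arg*.

# PART I

# A QUANTITATIVE STRUCTURE OF REFERENCE

## INTRODUCTION TO PART I

We assume that the operation of generation produces independent specimens of one pure state in $\mathbb C^d$, that Born's rule holds, and that any orthonormal basis can be measured. Throughout, $n=d-1$. The letters $c,C$ denote positive absolute constants that may change from line to line. An unmarked norm is Euclidean or Hilbert–Schmidt.

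# 1.I

# STATES, PROCEDURES, CRITERIA

## (1.I).1. Distance

For unit vectors put

$$D(\psi,\varphi)=\sqrt{1-|\langle\psi,\varphi\rangle|^2}=\|\psi\psi^*-\varphi\varphi^*\|_{\rm op}=\operatorname{dist}(\psi,\mathbb C\varphi).$$

This is the trace distance, and $D^2$ is the infidelity. We have $D\le\min_{|\zeta|=1}\|\psi-\zeta\varphi\|\le\sqrt2D$. A ball of radius $s\le1$ has uniform measure $s^{2n}$.

An observable is represented by a unitary $U$, with outcome probabilities $|(U\psi)_i|^2$. The total variation distance between the laws of two states is at most $D$.

## (1.I).2. Procedures

A *procedure with $k$ observables* draws $U_1,\dots,U_k$ in advance, independently of the state. It measures each on $N_0$ specimens and outputs a state $\hat\psi$. Its *risk* is $\sup_\psi\mathbb E\,D(\hat\psi,\psi)^2$, the mean being over the bases and the outcomes.

Any measurement on $N$ specimens, even a collective one, has risk at least $(d-1)/(N+d)$ (Hayashi [1998]; Bruß & Macchiavello [1999]). For fixed $k$, we therefore call a family of procedures *optimal* if its risk is at most $Cd/N_0$ for all $N_0$.

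## (1.I).3. The Fisher floor

The Fisher floor of $k$ equally weighted bases is

$$\eta=\inf_{\psi\perp v}\ \frac1k\sum_{j,i}\frac{\big[\operatorname{Re}\,\overline{(U_j\psi)_i}\,(U_jv)_i\big]^2}{|(U_j\psi)_i|^2},\tag{1}$$

where $\psi,v$ are unit vectors and terms with zero denominator are omitted. It is the smallest retained fraction of the quantum Fisher information, over all states and directions.

# 2.I

# SEPARATION OF ONE STATE FROM ALL THE OTHERS

We follow the standard pattern of a small-ball estimate combined with a net. Fixing one of the two states to be compared halves the dimension of the net.

## (2.I).1. One orthogonal pair

> ***L1.*** Let $U$ be Haar distributed, let $x,y$ be orthonormal, and let $1\le\ell\le n$. Then
> $$\mathbb P\Big(\tfrac12\sum_{i\le\ell}\big||(Ux)_i|^2-|(Uy)_i|^2\big|\le t\Big)\le\binom n\ell(4t)^\ell .$$

***Proof of L1.*** Take independent uniform unit vectors $u,v$ and write $uu^*-vv^*=D(u,v)X$. The matrix $X$ has eigenvalues $1,-1,0,\dots,0$ and a unitarily invariant law. So it is distributed as $U(xx^*-yy^*)U^*$. Since $D\le1$, the probability in question is at most

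$$\mathbb P\Big(\sum_{i\le\ell}\big||u_i|^2-|v_i|^2\big|\le2t\Big).$$

Condition on $v$. The Dirichlet density of $(|u_i|^2)_{i\le\ell}$ is at most $n!/(n-\ell)!$, and an $\ell^1$-ball of radius $2t$ in $\mathbb R^\ell$ has volume $(4t)^\ell/\ell!$. ■

## (2.I).2. One state against all the others

For three observables define the pseudometrics

$$T_j(\psi,\varphi)=\tfrac12\sum_i\big||(U_j\psi)_i|^2-|(U_j\varphi)_i|^2\big|\ \le D(\psi,\varphi).$$

The sum runs over all outcomes for $j=1,2$, and only over $i\le\ell$ for $j=3$. Put

$$\kappa(\psi)=\inf_{D(\psi,\varphi)>0}\ \max_j\,T_j(\psi,\varphi)/D(\psi,\varphi).$$

> ***L2.*** For independent Haar $U_1,U_2,U_3$, a fixed $\psi$, and $1\le\ell\le n$,
> $$\mathbb P\big(\kappa(\psi)<s\big)\le\binom n\ell\,900^{\,n}(12s)^\ell .\tag{2}$$

***Proof of L2.*** We may assume $s<1/12$. Write $\psi\psi^*-\varphi\varphi^*=D(\psi,\varphi)(xx^*-yy^*)$ with $x,y$ orthonormal. Then $T_j(\psi,\varphi)/D(\psi,\varphi)=T_j(x,y)$.

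The vector $\psi$ lies in the span of $x,y$, and $|\langle\psi,x\rangle|^2-|\langle\psi,y\rangle|^2=D(\psi,\varphi)>0$. Hence $y$ belongs to $\mathcal Y=\{y:|\langle\psi,y\rangle|^2\le\frac12\}$. Up to a phase, $x$ is the normalization $x(y)$ of $(I-yy^*)\psi$. On $\mathcal Y$,

$$D(x(y),x(y'))\le\frac{\|(yy^*-y'y'^*)\psi\|}{\|(I-yy^*)\psi\|}\le\sqrt2\,D(y,y').$$

Fix a maximal $0.8s$-separated subset of $\mathcal Y$. By comparison of volumes it has at most $(2.5/s)^{2n}$ points. If $\kappa(\psi)<s$, one of these points $y'$ satisfies, for all three $j$,

$$T_j(x(y'),y')\le s+(1+\sqrt2)\,0.8s\le3s .$$

By *L1* and independence, this has probability at most $\binom n\ell(12s)^{2n+\ell}$ for each $y'$. Summing over $y'$ gives (2). ■

## CONCLUSION ON THE PART I

Once $\ell$ is a fixed fraction of $n$, a given state is, with high probability, separated from all the others by a margin that does not depend on $d$.

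# PART II

# CRITICAL EXAMINATION: FREE PHASES, TWO OBSERVABLES, FOUR RANDOM OBSERVABLES

## INTRODUCTION TO PART II

We first show that the phases must be inferred and that two observables cannot supply them. We then examine four random observables required to serve all states at once.

# 3.II

# THE PHASES, AND THE INSUFFICIENCY OF TWO OBSERVABLES

## (3.II).1. The phases are not free

The lemma *L(Ass.2)* of Mugur-Schächter [2013] allows arbitrary phases in the expansion attached to one observable. Take $\psi=(1,1)/\sqrt2$. Its law is $(\frac12,\frac12)$ in the standard basis and $(1,0)$ in the basis $(1,\pm1)/\sqrt2$. Attaching the phases $(1,-1)$ to the first law gives a ket that predicts $(0,1)$ for the second. The phases must therefore be fitted to the data.

## (3.II).2. An irreducible error

It is known that $2d-1$ outcomes cannot identify almost every pure state (Flammia, Silberfarb & Caves [2005]; Xu [2026]). We need a bound that is uniform over the measurements, since these may be random and may depend on $N_0$.

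> ***Ass.1.*** Let generalized measurements with $m_1,\dots,m_k$ outcomes be chosen in advance, possibly at random, with $\sum_j(m_j-1)\le2n$. Repeat each any finite number of times. For uniformly distributed $\psi$, every estimator satisfies
> $$\mathbb E\,D(\hat\psi,\psi)^2\ge\frac1{\pi^2n^2\,16^{\,n}} .\tag{3}$$
> In particular, no family of procedures with two observables is optimal.

***Arg(Ass.1).*** Condition on the measurements. Add outcomes with zero effect until $\sum_j(m_j-1)=2n$. Omit the last outcome of each measurement and call the remaining effects $E_1,\dots,E_{2n}$. Define $f:\mathbb{CP}^n\to\mathbb R^{2n}$ and its Jacobian $J$ by

$$f_a(\psi)=\langle\psi,E_a\psi\rangle,\qquad df_1\wedge\dots\wedge df_{2n}=J\,{\rm vol}.$$

***(a) The Jacobian is uncorrelated with the data.*** For a polynomial $P$, the form $P(y)\,dy_1\wedge\dots\wedge dy_{2n}$ is exact on $\mathbb R^{2n}$. Stokes' theorem gives $\mathbb E[P(f(\psi))J(\psi)]=0$.

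The probability of each sequence of outcomes is a polynomial in $f(\psi)$. Hence so is $\mathbb E[J(\hat\psi)\mid\psi]$. It follows that $\mathbb E[J(\hat\psi)J(\psi)]=0$, and so

$$\mathbb E\,[J(\hat\psi)-J(\psi)]^2\ge\mathbb E\,J(\psi)^2 .\tag{4}$$

***(b) The Jacobian varies slowly.*** Up to a constant factor, $J$ is the Pfaffian of the $2n\times2n$ matrix of Poisson brackets $\langle\psi,i[E_a,E_b]\psi\rangle$. It is thus a polynomial of bidegree $(n,n)$ in $(\psi,\bar\psi)$.

These polynomials form a unitarily invariant space of dimension $\binom{2n}n^2\le16^n$. By invariance, the reproducing kernel of this space equals its dimension on the diagonal. Hence $\|J\|_\infty^2\le16^n\,\mathbb EJ^2$.

Along a geodesic $\psi\cos t+v\sin t$, the function $J$ is a trigonometric polynomial of degree at most $2n$. Bernstein's inequality, with $t\le\frac\pi2\sin t$ on $[0,\frac\pi2]$, gives

$$|J(\psi)-J(\varphi)|\le\pi n\|J\|_\infty D(\psi,\varphi).$$

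Together with (4), this proves (3) when $J\not\equiv0$.

***(c) The case $J\equiv0$.*** Let $e_0,\dots,e_n$ be the standard basis. Let $H_a$ run over the $2n$ matrices $e_0e_l^*+e_le_0^*$ and $i(e_0e_l^*-e_le_0^*)$, $l\ge1$. For small $\lambda>0$, the effects $E_a'=I/m_j+\lambda H_a$ define measurements with the same numbers of outcomes, and their Jacobian at $e_0$ is not zero.

The Jacobian at $e_0$ of the effects $(1-t)E_a+tE'_a$ is then a non-zero polynomial in $t$. So (3) holds for these effects, with the same estimator, for all small $t>0$. The mean error is continuous in $t$, and we let $t\to0$. ■

# 4.II

# FOUR RANDOM OBSERVABLES HAVE A VANISHING FISHER FLOOR

> ***Ass.2.*** Let $U_1,\dots,U_4$ be independent Haar unitaries, $d\ge2$ and $t\ge0$. With probability at least $1-e^{-cdt^2}$,
> $$\eta\le C\big(\sqrt{\log d/d}+t\big),$$
> and there are two orthogonal states whose laws differ by at most this amount, in total variation, in each of the four bases.

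We look for a plane on which all four bases are almost real, after a suitable choice of phases. A second-moment computation produces such a plane with probability $d^{-C}$. Concentration of measure then makes it typical, a device due to Frieze [1990]. The computation works for four bases because of the exponent $\frac14$ in the following lemma.

## (4.II).1. A Gaussian inequality

For $0<\sigma<1$ put $\beta=\sigma^{-2}-1$, and for $z\in\mathbb C^2$ put

$$\chi(z)=\sigma^{-2}\int_0^{2\pi}\exp\big(-\beta\|\operatorname{Im}(e^{-i\theta}z)\|^2\big)\frac{d\theta}{2\pi}.$$

Relative to the standard complex Gaussian law, $\chi$ is the density of $e^{i\theta}(g+i\sigma g')$. Here $\theta$ is uniform, $g,g'\sim N(0,\frac12I_2)$ are real, and the three are independent.

> ***L(Ass.2).*** Let $z,z'\in\mathbb C^2$ be jointly circular Gaussian, each standard, with $\mathbb E\,zz'^*=Q$. Then
> $$\mathbb E\,\chi(z)\chi(z')\le\det\big(I-(1-\sigma^2)^2Q^*Q\big)^{-1/4}.\tag{5}$$

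***Proof of L(Ass.2).*** By the singular value decomposition, write $Q=Q_1Q_2^*$, where each $Q_kQ_k^*$ has the singular values of $Q$. Realize

$$z=Q_1w+(I-Q_1Q_1^*)^{1/2}\xi,\qquad z'=Q_2w+(I-Q_2Q_2^*)^{1/2}\xi',$$

with $w,\xi,\xi'$ independent and standard. Condition on $w$ and apply Cauchy–Schwarz. The left side of (5) is at most the geometric mean of its values for $Q_1Q_1^*$ and $Q_2Q_2^*$. So we may assume $Q\ge0$.

Since $\chi$ is invariant under real rotations, we may also assume

$$\tilde Q:=(1-\sigma^2)Q=\begin{pmatrix}a&ir\\-ir&b\end{pmatrix},\qquad 0\le a,b<1,\quad r\in\mathbb R,\quad r^2\le ab .$$

The real vectors $\sqrt2\operatorname{Im}(e^{-i\theta}z)$ and $\sqrt2\operatorname{Im}(e^{-i\theta'}z')$ are standard Gaussian, with cross-covariance $\operatorname{Re}(e^{i(\theta'-\theta)}Q)$. Gaussian integration gives

$$\mathbb E\,\chi(z)\chi(z')=\int_0^{2\pi}G(\theta)^{-1/2}\frac{d\theta}{2\pi},\qquad G(\theta)=\det(I-R_\theta^TR_\theta),\quad R_\theta=\operatorname{Re}(e^{i\theta}\tilde Q).$$

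Expanding, $G=A_0\cos^4\theta+A_1\cos^2\theta\sin^2\theta+A_2\sin^4\theta$, where

$$A_0=(1-a^2)(1-b^2),\qquad A_1=\operatorname{tr}(I-\tilde Q^2)+2abr^2,\qquad A_2=(1-r^2)^2 .$$

Put $T=\det(I-\tilde Q^2)=A_0-2r^2(1+ab)+r^4>0$. The arithmetic–geometric mean inequality gives $A_1\ge2\sqrt T$. Moreover

$$A_0A_2-T=r^2\big[(2-r^2)(1-A_0)+2ab\big]\ge0 .$$

So $\lambda=\sqrt{T/(A_0A_2)}$ is at most $1$, and

$$G(\theta)\ge\lambda\big(\sqrt{A_0}\cos^2\theta+\sqrt{A_2}\sin^2\theta\big)^2 .$$

For $p,q>0$ we have

$$\int_0^{2\pi}\frac{d\theta/2\pi}{p\cos^2\theta+q\sin^2\theta}=(pq)^{-1/2}.\tag{6}$$

The mean of $G^{-1/2}$ is therefore at most $\lambda^{-1/2}(A_0A_2)^{-1/4}=T^{-1/4}$. ■

## (4.II).2. The almost real plane

***Arg(Ass.2).*** We may assume $d$ large. Put $\sigma^2=1/d$, so that $\beta=d-1$, and put $m=(d+1)/2$.

For a $d\times2$ matrix $Z$, let $\chi(Z)$ be the product of $\chi$ over its rows. Thus

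$$\chi(Z)=d^{\,d}\,\mathbb E_\Theta\exp\big(-\beta\|\operatorname{Im}\Theta Z\|^2\big),$$

where $\Theta$ is a uniform diagonal unitary. In particular

$$|\log\chi(Z)-\log\chi(Z')|\le\beta(\|Z\|+\|Z'\|)\|Z-Z'\|.\tag{7}$$

Let $F$ range over the $d\times2$ isometries, with uniform probability $dF$. Define

$$h(F)=\chi(\sqrt mF),\qquad\mu=\int h\,dF,\qquad Y=\int\prod_{j=1}^4h(U_jF)\,dF .$$

Then $\mathbb EY=\mu^4$ and $\mathbb EY^2=\iint K^4\,dF\,dF'$, where $K=\mathbb E_U\,h(UF)h(UF')$.

***1. Passage to Gaussian matrices.*** For $k=2,4$, a standard complex Gaussian $d\times k$ matrix factors as $\Gamma=WS^{1/2}$. The isometry $W$ is uniform and independent of $S=\Gamma^*\Gamma$.

Let $\Omega_k$ be the event $\|S-mI\|_{\rm op}\le1/d$, and let $w_k$ be its probability. The density of $S$ is a constant, depending only on $k$, times $(\det S)^{d-k}e^{-\operatorname{tr}S}/\prod_{j=1}^k(d-j)!$. It varies by a bounded factor on $\Omega_k$. Hence $w_k$ equals $(m^de^{-m}/d!)^k$ up to a factor $d^{\pm C}$, and

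$$w_2^2\le d^Cw_4 .\tag{8}$$

On $\Omega_k$ we have $\|S^{1/2}-\sqrt mI\|_{\rm op}\le1/(d\sqrt m)$. For every $k\times2$ isometry $L$, (7) then gives

$$e^{-6}\le\chi(\Gamma L)/h(WL)\le e^6 .\tag{9}$$

***2. The first moment.*** By (9) with $k=2$, we have $e^6\mu w_2\ge\mathbb E[\chi(\Gamma)1_{\Omega_2}]$. The right side is the probability of $\Omega_2$ for the matrix $\Theta(X+i\sigma X')$, where $X,X'$ are real with independent $N(0,\frac12)$ entries.

Since $m=\frac d2(1+\sigma^2)$, this event occurs whenever the real $4\times4$ Gram matrix $S'$ of $(X,X')$ satisfies $\|S'-\frac d2I\|_{\rm op}\le1/(2d)$. The density of $S'$ is

$$\frac{(\det S')^{(d-5)/2}e^{-\operatorname{tr}S'}}{\pi^3\prod_{j=0}^3\big(\frac{d-j}2-1\big)!}.$$

By Stirling's formula it is at least $d^{-C}$ on that set, whose volume is $cd^{-10}$. Hence

$$\mu\ge d^{-C}/w_2\ge d^{-C}.\tag{10}$$

***3. The second moment.*** Put $Q=F^*F'$, and choose $4\times2$ isometries $L,L'$ with $L^*L'=Q$. Then $(UF,UF')$ has the law of $(WL,WL')$.

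The rows of $(\Gamma L,\Gamma L')$ are independent. Each satisfies the hypothesis of *L(Ass.2)*, with a cross-covariance that has the singular values of $Q$. By (9) with $k=4$,

$$Kw_4\le e^{12}\det\big(I-(1-\sigma^2)^2Q^*Q\big)^{-d/4}.$$

This determinant is at least $\det(I-Q^*Q)$, and also at least $\sigma^4=d^{-2}$. With (8) and (10) we obtain

$$(K/\mu^2)^4\le d^C\det(I-Q^*Q)^{-(d-4)} .$$

For independent uniform $F,F'$, the matrix $Q$ is a $2\times2$ corner of a Haar unitary. Its density on $\{\|Q\|_{\rm op}<1\}$ is $c_d\det(I-Q^*Q)^{d-4}$ (see Meckes [2019]). Integrating over $\|Q\|_{\rm op}\le d^{-1/2}$ shows that $c_d\le Cd^4$. The two powers of the determinant cancel, so

$$\mathbb EY^2\le d^C(\mathbb EY)^2 .$$

By the Paley–Zygmund inequality, $Y\ge\mu^4/2$ with probability at least $d^{-C}$.

***4. Concentration.*** Put

$$\Delta(F)=\min_\Theta\|\operatorname{Im}\Theta F\|,\qquad\Phi=\min_F\Big(\sum_j\Delta(U_jF)^2\Big)^{1/2}.$$

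Since $h(F)\le d^{\,d}e^{-\beta m\Delta(F)^2}$, we have $Y\le d^{4d}e^{-\beta m\Phi^2}$. Step 3 and (10) therefore give $\Phi^2\le C\log d/d$ with probability at least $d^{-C}$.

The function $\Phi$ is 1-Lipschitz on $U(d)^4$ for the Hilbert–Schmidt metric. Any such function exceeds its mean by $t$ with probability at most $e^{-cdt^2}$, and likewise for the lower deviation (Meckes [2019, Theorem 5.17]). The lower deviation bound forces $\mathbb E\Phi\le C\sqrt{\log d/d}$. The upper one then gives

$$\mathbb P\big(\Phi>C\sqrt{\log d/d}+t\big)\le e^{-cdt^2}.\tag{11}$$

***5. The two conclusions.*** Let $F=(F_1,F_2)$ attain $\Phi$. Multiply each row of each $U_jF$ by its optimal phase and write it as $z=g+ig'$, with $g,g'\in\mathbb R^2$. Put $\tau_z=\operatorname{Im}(\bar z_1z_2)=\det(g,g')$. Summing over all $4d$ rows, Cauchy–Schwarz gives

$$\sum_z|\tau_z|\le\sum_z\|g\|\|g'\|\le\sqrt8\,\Phi .$$

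The orthogonal states $(F_1\pm iF_2)/\sqrt2$ have probabilities that differ by $2|\tau_z|$ at the outcome $z$. Their total variation distances are thus at most $\sqrt8\,\Phi$.

Next take in (1)

$$\psi=F_1\cos\theta+F_2\sin\theta,\qquad v=i(F_2\cos\theta-F_1\sin\theta).$$

The numerator belonging to $z$ is $\tau_z^2$. The denominator is the quadratic form $gg^T+g'g'^T$, of determinant $\tau_z^2$, evaluated at $(\cos\theta,\sin\theta)$. By (6), the quotient has mean $|\tau_z|$ over $\theta$. Therefore $\eta\le\frac14\sum_z|\tau_z|\le\Phi$. Both conclusions now follow from (11). ■

## CONCLUSION ON THE PART II

An optimal procedure needs at least three observables. By *Ass.2* and the five-basis theorems, the least number of Haar bases with a dimension-independent Fisher floor is exactly five.

# PART III

# THE CONSTRUCTION OF THE STATE-KET FROM THREE OBSERVABLES

## INTRODUCTION TO PART III

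Chapter 5.III shows that three independent Haar bases are optimal. Chapter 6.III gives the three bases a block structure that allows an efficient reconstruction.

# 5.III

# THREE OBSERVABLES ARE OPTIMAL

Define the *misfit* $R(\varphi)$ as $\max_jT_j(\psi,\varphi)$, with the probabilities of $\psi$ replaced by the observed frequencies. It is computable from the data and is 1-Lipschitz for $D$. By the triangle inequality,

$$\kappa(\psi)\,D(\varphi,\psi)\le R(\varphi)+R(\psi).\tag{12}$$

> ***Ass.3.*** Let $d\ge4$. Measure three independent Haar bases $N_0$ times each, take $\ell=n$, and let $\hat\psi$ minimize $R$. For every $\psi$ and every $N_0$,
> $$\mathbb E\,D(\hat\psi,\psi)^2\le Cd/N_0 .$$
> For any fixed $\varrho>0$, the same holds with a constant $C(\varrho)$ if the third observable resolves only $\ell\ge\max(3,\varrho n)$ of its basis vectors.

***Arg(Ass.3).*** Given the bases, the empirical law $\hat p$ of each observable satisfies

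$$\mathbb E\|\hat p-p\|_1^2\le d\sum_ip_i(1-p_i)/N_0\le d/N_0 .$$

So the conditional mean of $R(\psi)^2$ is at most $3d/(4N_0)$. Since $R(\hat\psi)\le R(\psi)$, (12) gives

$$\mathbb E\,D(\hat\psi,\psi)^2\le\frac{3d}{N_0}\,\mathbb E\,\kappa(\psi)^{-2}.$$

By (2), $\mathbb P(\kappa(\psi)<s)\le(As)^3$, with $A=10800$ if $\ell=n$ and $A=12\cdot1800^{1/\varrho}$ in general. Hence

$$\mathbb E\,\kappa(\psi)^{-2}\le A^2+\int_{A^2}^\infty A^3u^{-3/2}du=3A^2 .\qquad■$$

Thus $(2+\varrho)n$ measured probabilities permit the optimal rate, whereas by *Ass.1* the error does not even vanish with $2n$ of them.

# 6.III

# RECONSTRUCTION IN POLYNOMIAL TIME

> ***Ass.4.*** Let $\varepsilon,\delta\in(0,\frac12)$ and $d\ge C\log(d/\delta)$. There is a procedure with three observables and $N_0=\lceil Cd/\varepsilon^2\rceil$ such that, for every $\psi$,
> $$\mathbb P\big(D(\hat\psi,\psi)\le\varepsilon\big)\ge1-\delta .$$
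> The bases do not depend on $\varepsilon$. The ket $\hat\psi$ is computed from the three histograms in a number of arithmetic operations polynomial in $d$, $1/\delta$ and $\log(1/\varepsilon)$.

We decode blocks of logarithmic size by exhaustive search, as in the concatenated codes of Forney [1966]. Their phases are then linked through an expander by spectral synchronization. This last idea comes from Singer [2011], Bandeira, Singer & Spielman [2013] and Alexeev et al. [2014]; see also Iwen et al. [2020]. The two tasks fit into three bases because, by *L2*, a block needs only half of the third basis.

## (6.III).1. The three observables

Put $b=16\lceil C_1\log(d/\delta)\rceil\le d$, with $C_1$ a large absolute constant. Split the coordinates into $M=\lfloor d/b\rfloor$ blocks $B$, of sizes $b_B\in[b,2b)$.

Place on the blocks a graph of maximal degree at most 4 whose Laplacian has spectral gap at least an absolute constant $\gamma>0$. Alon [2021] constructs such 4-regular graphs in polynomial time for every large $M$. For bounded $M$ a path will do. Orient the edges arbitrarily.

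Draw independent Haar unitaries $V$ on $\mathbb C^d$ and $U_{1,B},U_{2,B}$ on each block. Define

$$U_1=\Big(\bigoplus_BU_{1,B}\Big)V,\qquad U_2=\Big(\bigoplus_BU_{2,B}\Big)V,\qquad U_3=HV .$$

The unitary $H$ is as follows. Reserve the first $\ell_B=\lfloor b_B/2\rfloor$ coordinates of each block. For each edge $BB'$, match $b/8$ unreserved coordinates of $B$ with as many of $B'$, using each coordinate at most once. Then $H$ replaces each matched pair $(z_i,z_{i'})$ by $(z_i\pm z_{i'})/\sqrt2$, and fixes all other coordinates.

## (6.III).2. The reconstruction

***Arg(Ass.4).*** Write $z=V\psi=\Gamma/\|\Gamma\|$, with $\Gamma$ a standard complex Gaussian vector. Put $m_B=\|z_B\|^2$ and $u_B=z_B/\sqrt{m_B}$.

***1. A favourable draw.*** Outside an event of probability $CMe^{-cb}\le\delta/2$, the following three properties hold.

***(a)*** *For every block, $1/(8M)\le m_B\le8/M$.* Indeed, Chernoff's bound gives $b_B/2\le\|\Gamma_B\|^2\le2b_B$ for all $B$.

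***(b)*** *In every block, $\kappa(u_B)\ge\kappa_0:=1/(12\cdot3600^2)$, for the observables $U_{1,B},U_{2,B},I$ and $\ell=\ell_B$.* To see this, write $u_B=We$, with $e$ fixed and $W$ Haar and independent of the $U_{j,B}$. Then $U_{1,B}W$, $U_{2,B}W$, $W$ are independent Haar unitaries. Since $\ell_B\ge(b_B-1)/2$, (2) bounds the probability of failure by $2^{-(b_B-1)}$.

***(c)*** *For every edge and every $\xi\in\mathbb C$, summing over its matched pairs,*

$$\sum|\operatorname{Re}(\xi\,\bar u_iu_{i'})|\ge c|\xi| .\tag{13}$$

To see this, group the $b/8$ independent products $\bar\Gamma_i\Gamma_{i'}$ into couples. With a fixed positive probability, the first member of a couple is within $\frac14$ of $1$ and the second is within $\frac14$ of $\sqrt{-1}$. Such a couple contributes at least

$$|\operatorname{Re}\xi|+|\operatorname{Im}\xi|-|\xi|/2\ge|\xi|/2$$

to $\sum|\operatorname{Re}(\xi\bar\Gamma_i\Gamma_{i'})|$, for every $\xi$. By Chernoff's bound there are at least $cb$ such couples. Dividing by $\|\Gamma_B\|\|\Gamma_{B'}\|\le4b$ gives (13).

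***2. The statistical errors.*** Fix a favourable draw. Let $e_B$ be the sum of $|\text{frequency}-\text{probability}|$ over all outcomes that involve a coordinate of $B$. There are at most $8b$ such outcomes, and each outcome involves at most two blocks. So

$$\mathbb E\sum_Be_B^2\le48b/N_0 .$$

Changing one observation changes $(\sum e_B^2)^{1/2}$ by at most $4/N_0$. By the bounded differences inequality, and since $b\ge\log(2/\delta)$, we have $\sum e_B^2\le Cb/N_0$ with probability at least $1-\delta/2$.

Fix a working precision $\tau\in(0,1)$ and put $\nu_B=Me_B+\tau$. On this event,

$$\frac1M\sum_B\nu_B^2\le C\Big(\frac d{N_0}+\tau^2\Big).\tag{14}$$

Let $\hat m_B$ be the total frequency of the block $B$ for the first observable, so that $|\hat m_B-m_B|\le e_B$. If $\hat m_B=0$, the algorithm makes arbitrary unit choices for that block and its edges.

If $e_B>m_B/2$, then $\nu_B\ge1/16$, and the estimates (15) and (16) below hold trivially. In proving them we therefore assume $e_B\le m_B/2$ for the blocks concerned.

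***3. Decoding each block.*** Divide the local frequencies by $\hat m_B$, and let $R_B$ be the resulting misfit on unit vectors of the block. Its value $\rho=R_B(u_B)$ satisfies $\rho\le2e_B/m_B\le16Me_B$.

Start from any unit vector $w_0$, and put $r_k=2^{-k}$. Given $w_k$, list the normalizations of the non-zero vectors $w_k+v$, where

$$v\in\frac{\kappa_0r_k}{4\sqrt{b_B}}(\mathbb Z+i\mathbb Z)^{b_B},\qquad\|v\|\le2r_k .$$

By comparison of volumes, the list has at most $C^b$ members. Let $w_{k+1}$ minimize $R_B$ on the list. Stop when $r_k\le\tau$, and call the result $w_B$.

If $D(w_k,u_B)\le r_k$, the list contains a state within $\kappa_0r_k/4$ of $u_B$. By *(b)* and (12),

$$D(w_{k+1},u_B)\le2\rho/\kappa_0+r_k/4 .$$

This is at most $r_{k+1}$ as long as $r_k\ge8\rho/\kappa_0$. If that condition first fails at an index $k$, the error there is at most $r_k<8\rho/\kappa_0$, and all later moves total at most $4r_k$. In either case $D(w_B,u_B)\le\tau+40\rho/\kappa_0$. So there are unknown phases $g_B$ with

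$$\|u_B-g_Bw_B\|\le C\nu_B .\tag{15}$$

***4. Estimating the relative phases.*** For an edge $BB'$ put $\omega=\bar g_Bg_{B'}$. If $p_\pm$ are the probabilities of the two outcomes of a matched pair, then

$$y_i:=\frac{p_+-p_-}{2\sqrt{m_Bm_{B'}}}=\operatorname{Re}(\omega\alpha_i),\qquad\alpha_i:=\bar\omega\,\bar u_iu_{i'} .$$

Let $\hat y_i$ be the same quotient formed from the frequencies. Put $\hat\alpha_i=\overline{(w_B)_i}\,(w_{B'})_{i'}$. By *(a)*, (15), Cauchy–Schwarz and $\sum|y_i|\le1$,

$$\sum|\hat y_i-y_i|+\sum|\hat\alpha_i-\alpha_i|\le C(\nu_B+\nu_{B'}).$$

Minimize $\sum|\hat y_i-\operatorname{Re}(\xi\hat\alpha_i)|$ over the square $|\operatorname{Re}\xi|,|\operatorname{Im}\xi|\le1$. This is a piecewise linear convex problem in two real variables. Comparing the minimizer $\xi$ with $\omega$ gives

$$\sum|\operatorname{Re}((\xi-\omega)\alpha_i)|\le C(\nu_B+\nu_{B'}).$$

Put $\hat\omega=\xi/|\xi|$, or $1$ if $\xi=0$. Then $|\hat\omega-\omega|\le2|\xi-\omega|$, and (13) yields

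$$|\hat\omega-\omega|\le C(\nu_B+\nu_{B'}).\tag{16}$$

***5. Synchronizing the phases.*** For $v\in\mathbb C^M$ put

$$\hat{\mathcal E}(v)=\sum_{BB'}|v_{B'}-\hat\omega_{BB'}v_B|^2,$$

and define $\mathcal E$ in the same way with the true $\omega_{BB'}$. Write $\Sigma=\sum_B\nu_B^2$. By (16),

$$\hat{\mathcal E}(g)=\sum|\hat\omega-\omega|^2\le C\Sigma .$$

An approximate lowest eigenvector provides $v$ with $\|v\|^2=M$ and $\hat{\mathcal E}(v)$ within $\tau^2M\le\Sigma$ of the minimum. So $\hat{\mathcal E}(v)\le C\Sigma$.

Put $\hat g_B=v_B/|v_B|$, or $1$ if $v_B=0$. Let $a\in[0,1]$ be the mean of the $|v_B|$. The spectral gap, applied to $(|v_B|)_B$, gives

$$\|v-\hat g\|^2=2M(1-a)\le2M(1-a^2)=2\sum_B(|v_B|-a)^2\le\frac2\gamma\hat{\mathcal E}(v).$$

Since the degrees are at most 4, we get $\hat{\mathcal E}(\hat g)\le2\hat{\mathcal E}(v)+16\|v-\hat g\|^2\le C\Sigma$. Since $|\hat g_B|=1$, we also get

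$$\mathcal E(\hat g)\le2\hat{\mathcal E}(\hat g)+2\sum|\hat\omega-\omega|^2\le C\Sigma .$$

The spectral gap, now applied to $(\bar g_B\hat g_B)_B$, gives $\operatorname{dist}(\hat g,\mathbb Cg)^2\le\mathcal E(\hat g)/\gamma$. As $\|\hat g\|=\|g\|$, there is a phase $\zeta$ with

$$\|\hat g-\zeta g\|^2\le C\Sigma .\tag{17}$$

***6. The state-ket.*** Define the unit vector $\hat z$ by $\hat z_B=\sqrt{\hat m_B}\,\hat g_Bw_B$, and output $\hat\psi=V^*\hat z$. For each block,

$$\|\hat z_B-\zeta z_B\|\le\frac{e_B}{\sqrt{m_B}}+\sqrt{m_B}\,\big(|\hat g_B-\zeta g_B|+\|g_Bw_B-u_B\|\big).$$

By *(a)*, (14), (15) and (17),

$$D(\hat\psi,\psi)^2\le C\Sigma/M\le C(d/N_0+\tau^2).$$

Take $\tau=c\varepsilon$ and $N_0=\lceil Cd/\varepsilon^2\rceil$. The error is then at most $\varepsilon$, with probability at least $1-\delta$.

Step 3 costs $MC^b\log(2/\tau)$ operations, and $C^b\le(d/\delta)^{C'}$. The other steps are polynomial in $d$ and $\log(1/\tau)$. ■

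## CONCLUSION ON THE PART III

> For $d\ge4$, the least number of observables, drawn in advance, that permits an optimal construction of the state-ket is exactly three.

Three observables also suffice for an $(\varepsilon,\delta,N_0)$-construction with $N_0=O(d/\varepsilon^2)$ in polynomial time.

These results have limits. The constants and the exponent of the running time are large, and we claim no practical advantage. The bound (3) is exponentially small in $d$, and it does not cover bases chosen in the light of earlier outcomes. Finally, *Ass.2* concerns Haar bases. Whether four specially designed bases can have a dimension-independent Fisher floor remains open.
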